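\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ks}{\kappa_{\textsf{sep}}}
\newcommand{\kc}{\kappa_{\textsf{cap}}}
\newcommand{\ku}{\kappa_{\textsf{uv}}}
\newcommand{\ki}{\kappa_{\textsf{in}}}

\begin{document}

\title{Approximate and Typical Optimality of Separation for Broadcast Channels with Correlated Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The least bandwidth needed to send two correlated memoryless sources losslessly over a two-receiver broadcast channel is determined to within a universal factor. Gray--Wyner coding followed by channel coding never needs more than $(6+2\sqrt2)/7\approx1.261$ times the lower bound that Khezeli and Chen obtained by comparing capacity regions. This constant is the exact worst-case loss of separation, and also the exact worst-case slack of that bound. For each source, both worst cases are given by one single-letter expression, which equals one if and only if the sources are conditionally independent given their common part. A computable approximation with factor $4/3$ is also obtained. Finally, when the source pair is a uniformly chosen edge of a typical large bipartite graph, separation is shown to be exactly optimal for every broadcast channel.
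\end{abstract}

\section{Introduction}

Let $(S_1(t),S_2(t))$, $t=1,2,\ldots$, be independent copies of a pair with distribution $p$ on $\cS_1\times\cS_2$, and let $W=p_{Y_1,Y_2|X}$ be a discrete memoryless broadcast channel. An $(m,n)$ code maps $(S_1^m,S_2^m)$ to a channel input $X^n$, and receiver $i$ forms an estimate $\hat S_i^m$ from $Y_i^n$. All alphabets are finite and logarithms are binary.

\begin{definition}
The source $p$ is admissible for $W$ at bandwidth ratio $\kappa$ if, for every $\epsilon>0$, some $(m,n)$ code with $n\le(\kappa+\epsilon)m$ satisfies
\[
\frac1m\sum_{t=1}^m\Pr(\hat S_i(t)\ne S_i(t))\le\epsilon,\qquad i=1,2.
\]
The infimum of such $\kappa$ is denoted by $\kappa^*=\kappa^*(p,W)$.
\end{definition}

Remark: Knowing $\kappa^*$ amounts to knowing the admissible source region. Our converses hold under the above criterion and our codes have vanishing block error probability, so the results apply to either criterion. We assume that both sources have positive entropy and that both marginal channels have positive capacity.

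The natural digital scheme compresses the sources into one common and two private messages \cite{GW74} and sends these with a channel code. Han and Costa \cite{HC87} showed that joint coding can do better; see also \cite{KN09,MK09}. Outer bounds are due to Gohari and Anantharam \cite{GA14}, to Kramer, Liang, and Shamai \cite{KLS09}, and to Khezeli and Chen \cite{KC15}. Exact solutions are known for degraded sources \cite{KK08} and for more capable channels \cite{KLS09}. Khezeli and Chen added the sources that are conditionally independent given their common part, for which the answer is expressed through the capacity region. That region is itself unknown, and can exceed Marton's inner bound \cite{HLL26}.

These results do not say how much joint coding can gain, or how far the outer bounds can be from the truth. Time division between the receivers is within a factor of two of optimal, and we know of no better general guarantee. Approximate optimality of separation has been studied for lossy problems \cite{TCDS14}, and the price of separation for wireline networks \cite{RJCE06}.

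We answer both questions for all sources and all channels. The worst-case loss of separation and the worst-case slack of the capacity-comparison bound \cite[Theorem 6]{KC15} turn out to be the same single-letter function of the source (Theorem \ref{thm:loss}). Its supremum is $(6+2\sqrt2)/7$, and it equals one only for the sources already treated in \cite{KC15} (Theorem \ref{thm:constant}). We also confirm a conjecture of \cite{KC15} on the relation between its two bounds, give a computable approximation of $\kappa^*$ within $4/3$ (Theorem \ref{thm:computable}), and bound the loss for $K$ receivers by $2\sqrt K$ (Theorem \ref{thm:K}).

A second question is whether a gain from joint coding is the rule or the exception. In the graph model of Choi and Pradhan \cite{CP08} we show that it is the exception: for every channel and almost every large correlation graph, one of three elementary separation schemes is optimal (Theorem \ref{thm:graph}). We do not determine $\kappa^*$ exactly for a general memoryless source.

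Section \ref{sec:versus} sets up the comparison between joint and separate coding, and Section \ref{sec:review} collects the coding theorems that we use. The results on memoryless sources are in Section \ref{sec:I} and those on graphs are in Section \ref{sec:II}. Section \ref{sec:conclusion} lists what remains open.

\section{Joint Coding versus Separate Coding}\label{sec:versus}

Write $H_i=H(S_i)$, $H_{12}=H(S_1,S_2)$, $I_{12}=I(S_1;S_2)$, $D_i=H_i-I_{12}$, and
\[
\theta=\frac{D_2}{D_1+D_2},\qquad J=\theta D_1=(1-\theta)D_2\le\frac{D_1+D_2}4,
\]
with $\theta=1/2$ if $D_1+D_2=0$. Let $S_0$ be the common part of $S_1$ and $S_2$ \cite{GK73}, that is, the connected component of the support graph of $p$ that contains $(S_1,S_2)$.

The Gray--Wyner region $\cR(p)$ is the set of triples $r=(R_0,R_1,R_2)$ such that, for some $Q$,
\[
R_0\ge I(S_1,S_2;Q),\qquad R_i\ge H(S_i|Q),\quad i=1,2.
\]
It is closed and convex. It consists of the capacities of one common and two private noiseless links over which the sources can be delivered \cite{GW74}. The converse part of that theorem shows that
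\begin{align}
\tfrac1m\big(I(S_1^m,S_2^m;Q),\,H(S_1^m|Q),\,H(S_2^m|Q)\big)\in\cR(p)\quad\text{for every }Q.\label{eq:GWmulti}
\end{align}
Let $\cC(W)$ be the capacity region of $W$ for one common and two private messages. Separate coding needs the bandwidth ratio
\[
\ks=\inf\{\kappa:\cR(p)\cap\kappa\,\cC(W)\ne\emptyset\}\ge\kappa^*.
\]

Our first approach is to treat a joint code as a black box that carries messages, and then to send the sources through those messages. The bookkeeping is simplest in terms of the \emph{profile}
\[
[r]=(R_0+R_1,\;R_0+R_2,\;R_0+R_1+R_2).
\]

\begin{lemma}\label{lem:profile}
If $r\in\cR(p)$, $r'\in\mathbb R_+^3$, and $[r]\le[r']$ componentwise, then $r'\in\cR(p)$.
\end{lemma}
\begin{IEEEproof}
Links of capacities $r'$ can emulate links of capacities $r$. If $R_0\ge R_0'$, the excess $R_0-R_0'$ fits on both private links. If $R_0<R_0'$, the spare common capacity $R_0'-R_0$ is at least $(R_1-R_1')^++(R_2-R_2')^+$.
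\end{IEEEproof}

Six triples will be used:
\begin{align*}
a^{(0)}&=(0,H_1,H_2), & [a^{(0)}]&=(H_1,\,H_2,\,H_{12}+I_{12}),\\
a^{(1)}&=(H_2,D_1,0), & [a^{(1)}]&=(H_1+D_2,\,H_2,\,H_{12}),\\
a^{(2)}&=(H_1,0,D_2), & [a^{(2)}]&=(H_1,\,H_2+D_1,\,H_{12}),\\
b^{(0)}&=(I_{12}+J,\,D_1-J,\,D_2-J), & [b^{(0)}]&=(H_1,\,H_2,\,H_{12}-J),\\
b^{(1)}&=(0,D_1,H_2), & [b^{(1)}]&=(H_1-I_{12},\,H_2,\,H_{12}),\\
b^{(2)}&=(0,H_1,D_2), & [b^{(2)}]&=(H_1,\,H_2-I_{12},\,H_{12}).
\end{align*}
The $a^{(j)}$ lie in $\cR(p)$: take $Q$ constant, $Q=S_2$, and $Q=S_1$, respectively. The $b^{(j)}$ will be rates that every joint code can carry. Put
\[
c^*=\frac{2+2\sqrt2}{1+2\sqrt2}=\frac{6+2\sqrt2}7.
\]

\begin{lemma}\label{lem:allocation}
We have $\frac43b^{(0)}\in\cR(p)$. Moreover, $c^*b\in\cR(p)$ for some convex combination $b$ of $b^{(0)},b^{(1)},b^{(2)}$.
\end{lemma}
\begin{IEEEproof}
If $D_1D_2=0$, then $[b^{(0)}]$ equals $[a^{(1)}]$ or $[a^{(2)}]$. If $I_{12}=0$, then $b^{(1)}=a^{(0)}$ and $[a^{(0)}]\le\frac43[b^{(0)}]$. By Lemma \ref{lem:profile} we may therefore assume that $D_1,D_2,I_{12}>0$.

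Let $c=1+\varepsilon$. For probability vectors $x$ and $z$, the condition $[\sum_jx_ja^{(j)}]\le c\,[\sum_jz_jb^{(j)}]$ reads
\begin{align}
x_1D_2+cz_1I_{12}\le\varepsilon H_1,\qquad x_2D_1+cz_2I_{12}\le\varepsilon H_2,\qquad x_0I_{12}+cz_0J\le\varepsilon H_{12}.\label{eq:budget}
\end{align}
It suffices to find non-negative solutions with $\sum_jx_j\ge1$ and $\sum_jz_j\ge1$, since these can be scaled down. With $t=(D_1+D_2)/(2I_{12})$ we have
\[
H_{12}=(1+2t)I_{12},\qquad J\le\frac{tI_{12}}2,\qquad \frac{H_1}{D_2}+\frac{H_2}{D_1}=\frac{I_{12}}J+\frac{D_1}{D_2}+\frac{D_2}{D_1}\ge\frac2t+2.
\]
The choice
\begin{align}
z=(1,0,0),\qquad x_0=\varepsilon(1+2t)-\frac{ct}2,\qquad x_1=\frac{\varepsilon H_1}{D_2},\qquad x_2=\frac{\varepsilon H_2}{D_1}\label{eq:choice}
\end{align}
satisfies (\ref{eq:budget}). For $\varepsilon=1/3$ it gives $x_0=1/3$ and $x_1+x_2\ge2/3$, which proves the first claim.

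Now let $\varepsilon=1/(1+2\sqrt2)$, so that $c=c^*=2(1+\sqrt2)\varepsilon$. If $t\le\sqrt2$, then (\ref{eq:choice}) gives $x_0=\varepsilon(1-(\sqrt2-1)t)>0$ and
\[
x_0+x_1+x_2\ge\varepsilon\Big(3+\frac2t-(\sqrt2-1)t\Big)\ge\varepsilon(1+2\sqrt2)=1.
\]
If $t\ge\sqrt2$, take instead $x_1=x_2=z_0=0$, $x_0=\varepsilon(1+2t)\ge1$, and $z_i=\varepsilon H_i/(cI_{12})$ for $i=1,2$. Then (\ref{eq:budget}) holds and $z_1+z_2=(1+t)/(1+\sqrt2)\ge1$.
\end{IEEEproof}

\section{Review of Coding Theorems for Broadcast Channels}\label{sec:review}

Marton's inner bound $\cC_{\textsf{in}}(W)\subseteq\cC(W)$ \cite[Theorem 8.4]{EGK11} consists of the triples for which some $(U_0,U_1,U_2)$, with $X$ a function of these variables, satisfies
\begin{align*}
R_0+R_i&\le I(U_0,U_i;Y_i),\quad i=1,2,\\
R_0+R_1+R_2&\le I(U_0,U_1;Y_1)+I(U_2;Y_2|U_0)-I(U_1;U_2|U_0),\\
R_0+R_1+R_2&\le I(U_0,U_2;Y_2)+I(U_1;Y_1|U_0)-I(U_1;U_2|U_0),\\
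2R_0+R_1+R_2&\le I(U_0,U_1;Y_1)+I(U_0,U_2;Y_2)-I(U_1;U_2|U_0).
\end{align*}
It may also be applied to blocks of $n$ channel uses.

Let $\cC(p)$ be the set of $r\in\mathbb R_+^3$ such that, for some $U$ and with $\mu=\min_iI(U;S_i)$,
\begin{align}
R_0\le\mu,\qquad R_0+R_i\le\mu+H(S_i|U)\ \ (i=1,2),\qquad R_0+R_1+R_2\le\mu+H(S_1,S_2|U).\label{eq:Cp}
\end{align}
One may assume $|\mathcal U|\le|\cS_1||\cS_2|+2$, and $\cC(p)$ is compact and convex. The capacity region of a deterministic broadcast channel is the union of $\cC(P)$ over all feasible output distributions $P$ \cite{Han81}. Khezeli and Chen \cite[Theorem 6]{KC15} proved that
\[
\kappa^*\ge\kc:=\inf\{\kappa:\cC(p)\subseteq\kappa\,\cC(W)\}.
\]

Their other bound \cite[Theorem 3]{KC15}, like that of \cite{GA14}, implies the following analogue of the Nair--El Gamal bound \cite{NEG07}. If $p$ is admissible at $\kappa$, then there are $V_1,V_2,X$, with $(V_1,V_2)\leftrightarrow X\leftrightarrow(Y_1,Y_2)$, such that
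\begin{align}
H_i\le\kappa I(V_i;Y_i),\qquad H_{12}\le\kappa\big[I(V_i;Y_i)+I(X;Y_{3-i}|V_i)\big],\qquad i=1,2.\label{eq:uv}
\end{align}
Let $\ku$ be the least $\kappa$ for which (\ref{eq:uv}) is feasible. It suffices to let each $V_i$ take $|\cX|+1$ values, so $\ku$ is computable.

We record two properties of $\cC(p)$.

\begin{lemma}\label{lem:Cp}
The triples $b^{(0)},b^{(1)},b^{(2)}$ lie in $\cC(p)$. Every $r\in\cC(p)$ has $R_0+R_1+R_2\le H_{12}$, and equality implies $R_0\le H(S_0)$.
\end{lemma}
\begin{IEEEproof}
A constant $U$ gives $b^{(1)}$ and $b^{(2)}$. For $b^{(0)}$, take $U=(T,S_T)$, where $T\in\{1,2\}$ is independent of the sources and $\Pr(T=1)=\theta$. Then $I(U;S_i)=I_{12}+J$, $H(S_i|U)=D_i-J$, and $H(S_1,S_2|U)=D_1+D_2-2J$.

The last bound in (\ref{eq:Cp}) equals $H_{12}-\max_iI(U;S_1,S_2|S_i)$. If it equals $H_{12}$, then $p_{U|S_1,S_2}$ is a function of $s_1$ alone and also of $s_2$ alone. It is then constant on each component of the support graph, so $R_0\le I(U;S_1)\le H(S_0)$.
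\end{IEEEproof}

\section{Approach I: Conversion of Joint Codes into Separate Codes}\label{sec:I}

\subsection{The Worst-Case Loss of Separation}

Define the single-letter quantity
\[
c(p)=\min\{c:\cR(p)\cap c\,\cC(p)\ne\emptyset\}.
\]
The next lemma, proved in Appendix \ref{app:channels}, gives two channels for each source. The first has the larger capacity region, up to lower-order terms, yet it is the second that favors joint coding.

\begin{lemma}\label{lem:channels}
For every $p$ there are deterministic broadcast channels $W_N^+$ and $W_N^-$ such that, as $N\to\infty$,
\begin{align*}
\cC(W_N^+)&\supseteq N\,\cC(p), & \kappa^*(p,W_N^+)&\ge(c(p)-o(1))/N,\\
\cC(W_N^-)&\subseteq(N+o(N))\,\cC(p), & \kappa^*(p,W_N^-)&\le(1+o(1))/N.
\end{align*}
\end{lemma}

\begin{theorem}\label{thm:loss}
For every source $p$ and every channel $W$,
\[
\kc\le\kappa^*\le\ks\le c(p)\,\kc.
\]
Moreover, for every $p$,
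\[
\sup_W\frac{\ks}{\kappa^*}=\sup_W\frac{\kappa^*}{\kc}=c(p).
\]
\end{theorem}
\begin{IEEEproof}
If $\cC(p)\subseteq\kappa\,\cC(W)$, then $c(p)\kappa\,\cC(W)$ meets $\cR(p)$. This proves the chain and shows that both suprema are at most $c(p)$. By Lemma \ref{lem:channels}, $\kc(p,W_N^+)\le1/N$ and $\ks(p,W_N^-)\ge c(p)/(N+o(N))$. So the second supremum is approached along $W_N^+$ and the first along $W_N^-$.
\end{IEEEproof}

To find the largest value of $c(p)$ we need sources whose mutual information is as hard to extract as possible. The idea of obtaining such pairs by counting is due to Muchnik \cite{Muchnik98}. The version we need is proved in Appendix \ref{app:expander}.

\begin{lemma}\label{lem:expander}
For every large integer $q$, with $\ell=(\log q)/(1+\sqrt2)$, there is a bipartite graph with $q$ vertices on each side and $2^{(1+2\sqrt2)\ell+O(1)}$ edges such that every random edge $(S_1,S_2)$, whatever its distribution, satisfies
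\[
H(S_1,S_2)-\frac{H(S_1)+H(S_2)}{\sqrt2}\le\Theta:=(\sqrt2-1)\ell+O(\log\ell).
\]
\end{lemma}

\begin{theorem}\label{thm:constant}
Every source satisfies $1\le c(p)\le(6+2\sqrt2)/7$, and the upper bound is the supremum over all sources. Furthermore, $c(p)=1$ if and only if $S_1\leftrightarrow S_0\leftrightarrow S_2$ form a Markov chain.
\end{theorem}
\begin{IEEEproof}
The upper bound follows from Lemmas \ref{lem:allocation} and \ref{lem:Cp}.

To see that it is sharp, let $p$ be uniform on the edges of the graph in Lemma \ref{lem:expander}, and put $\Lambda(r)=\sqrt2R_0+R_1+R_2$. Apply the lemma conditionally on $Q$ and on $U$. For $r\in\cR(p)$,
\[
\Lambda(r)\ge\sqrt2\,\big(H_{12}-H(S_1,S_2|Q)\big)+H(S_1|Q)+H(S_2|Q)\ge\sqrt2\,(H_{12}-\Theta)=(2+2\sqrt2)\ell-O(\log\ell).
\]
For $r\in\cC(p)$,
\[
\Lambda(r)\le\frac{I(U;S_1)+I(U;S_2)}{\sqrt2}+H(S_1,S_2|U)\le\sqrt2\log q+\Theta=(1+2\sqrt2)\ell+O(\log\ell).
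\]
Hence $c(p)\to c^*$ as $q\to\infty$.

Every $r\in\cR(p)$ has $R_0+R_1+R_2\ge H_{12}+I(S_1;S_2|Q)$, so $c(p)\ge1$ by Lemma \ref{lem:Cp}. Under the Markov condition, $(H(S_0),H(S_1|S_0),H(S_2|S_0))$ lies in both $\cR(p)$ and $\cC(p)$. Conversely, suppose that some $r$ lies in both. Then its coordinates sum to $H_{12}$ and $I(S_1;S_2|Q)=0$. Therefore
\[
I_{12}\le I(S_1,S_2;Q)\le R_0\le H(S_0),
\]
which means that $I(S_1;S_2|S_0)=0$.
\end{IEEEproof}

Remark: The sources of \cite[Corollary 3]{KC15} are thus the only ones for which separation is optimal on every channel. They are also the only ones for which $\kc$ is exact on every channel. In addition, $W_N^-$ shows that $\kc$ is the best lower bound on $\kappa^*$ that depends on $W$ only through $\cC(W)$, is monotone in that region, and scales inversely with it.

There is a counterpart on the channel side. The graph of a deterministic channel has the feasible output pairs as its edges.

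\begin{corollary}
A deterministic broadcast channel satisfies $\ks=\kappa^*$ for all sources if and only if its graph is a disjoint union of complete bipartite graphs.
\end{corollary}
\begin{IEEEproof}
Suppose the graph is such a union, with component $v$ having $\alpha_v$ and $\beta_v$ vertices on its two sides. Given a code, apply (\ref{eq:GWmulti}) and Fano's inequality with $Q$ the sequence of components used. This shows that $\kappa^*\cdot(H(V),\mathbb E\log\alpha_V,\mathbb E\log\beta_V)\in\cR(p)$ for some random component $V$. The triple in parentheses lies in $\cC(W)$, as is seen by taking $U=V$ in (\ref{eq:Cp}). Hence $\ks=\kappa^*$.

Conversely, let $p$ be uniform on the edges. Uncoded transmission gives $\kappa^*\le1$. If $\ks\le1$, then $\cR(p)$ meets $\cC(P)$ for some output distribution $P$. The sum rate forces $P=p$, so $c(p)=1$. By Theorem \ref{thm:constant}, every component is complete.
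\end{IEEEproof}

Khezeli and Chen conjectured, in a footnote to Section V-B of \cite{KC15}, that their Theorem 3 does not follow from their Theorem 6. This is true for every source on which the question has content.

\begin{corollary}
Suppose that $I(S_1;S_2|S_0)>0$. For large $N$, the channel $W_N^+$ with $\kappa=1/N$ satisfies the condition of \cite[Theorem 6]{KC15} and violates that of \cite[Theorem 3]{KC15}.
\end{corollary}
\begin{IEEEproof}
The first assertion is part of Lemma \ref{lem:channels}. The second condition implies (\ref{eq:uv}), which yields an input distribution with $NH_i\le H(Y_i)$ and $NH_{12}\le H(X)$. In the notation of Appendix \ref{app:channels}, this gives $[\mathbb EV]\ge N(H_1,H_2,H_{12})-O(\log N)$.

If that held for infinitely many $N$, a limit point $r\in\cC(p)$ of $\mathbb EV/N$ would have $[r]\ge(H_1,H_2,H_{12})$. By Lemma \ref{lem:Cp}, its coordinates would sum to $H_{12}$, and so $I_{12}\le R_0\le H(S_0)$. This is a contradiction.
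\end{IEEEproof}

\subsection{A Computable Approximation}

The quantities $\kc$ and $\ks$ involve the unknown region $\cC(W)$. It can be eliminated at little further cost. Let
\[
\ki=\inf\{\kappa:\cR(p)\cap\kappa\,\cC_{\textsf{in}}(W)\ne\emptyset\}.
\]

\begin{theorem}\label{thm:computable}
For every source and every channel, $\ku\le\kappa^*\le\ki\le\frac43\ku$.
\end{theorem}
\begin{IEEEproof}
By Lemma \ref{lem:allocation}, it suffices to show that (\ref{eq:uv}) implies $b^{(0)}\in\kappa\,\cC_{\textsf{in}}(W)$. We use the randomized time division of Hajek and Pursley \cite{HP79}. Let $T\in\{1,2\}$ be independent of $(V_1,V_2,X)$ with $\Pr(T=1)=\theta$. Put $U_0=(T,V_T)$, and let $(U_1,U_2)$ equal $(0,X)$ if $T=1$ and $(X,0)$ if $T=2$. Then $I(U_1;U_2|U_0)=0$, and
\begin{align*}
\kappa I(U_0,U_1;Y_1)&=\kappa\big[\theta I(V_1;Y_1)+(1-\theta)I(X;Y_1)\big]\ge H_1,\\
\kappa\big[I(U_0,U_1;Y_1)+I(U_2;Y_2|U_0)\big]&=\kappa\theta\big[I(V_1;Y_1)+I(X;Y_2|V_1)\big]+\kappa(1-\theta)I(X;Y_1)\\
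&\ge\theta H_{12}+(1-\theta)H_1=H_{12}-J.
\end{align*}
Exchanging the receivers gives the lower bounds $H_2$ and $(1-\theta)H_{12}+\theta H_2=H_{12}-J$. These four values match $[b^{(0)}]$. The last inequality of Marton's bound is the sum of the first two.
\end{IEEEproof}

In particular, the outer bounds of \cite{GA14} and \cite[Theorem 3]{KC15} are always within a factor $4/3$ of the truth.

\subsection{More Than Two Receivers}

Now let receiver $i\in\{1,\ldots,K\}$ want $S_i$, and let a separation scheme use one message for each non-empty set of receivers. Time division loses at most a factor $K$. The conversion argument does better.

\begin{theorem}\label{thm:K}
For all sources and all $K$-receiver broadcast channels, $\ks\le2\sqrt K\,\kappa^*$.
\end{theorem}
\begin{IEEEproof}
Suppose that the sources are admissible at $\kappa$, so that $H(S_i^m|Y_i^n)=o(m)$ along a sequence of codes. Order the receivers so that $0<H_1\le\cdots\le H_K$. Write $x(A)=\sum_{i\in A}x_i$ and $S_A=(S_i)_{i\in A}$.

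Marton's scheme with the multivariate covering lemma \cite[Ch.~8]{EGK11} achieves all private rates satisfying $R(A)<H(U_A)-\sum_{i\in A}H(U_i|Y_i)$ for every non-empty $A$. Apply it to blocks, with $U_i=S_i^m$. Thus bandwidth ratio $\sqrt K\kappa$ supports private rates $x$ per source symbol whenever
\begin{align}
x(A)\le\sqrt K\,H(S_A)\quad\text{for all }A.\label{eq:poly}
\end{align}
Also $I(X^n;Y_j^n)\ge mH_j-o(m)$ for every $j$. So a message can be multicast to receivers $i,\ldots,K$ at rate $H_i/\kappa$ per channel use.

Start from $x=0$. For $i=1,\ldots,K$ in turn, raise $x_i$ as far as (\ref{eq:poly}) and the constraint $x_i\le H_i$ allow. Call a set tight if it meets (\ref{eq:poly}) with equality, and let $A_i$ be the union of the tight subsets of $\{1,\ldots,i\}$. By submodularity $A_i$ is tight, so
\[
h_i:=H(S_{A_i})\le(H_1+\cdots+H_i)/\sqrt K.
\]
The sets $A_i$ increase with $i$, and $x_i<H_i$ implies $i\in A_i$.

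Send $S_i$ privately to every receiver with $x_i=H_i$, at total cost $\sqrt K\kappa$. Then, for each $i$, compress $S_{A_i}$ given $S_{A_{i-1}}$ and multicast it to receivers $i,\ldots,K$. This serves all remaining receivers. With $h_0=0$ and $1/H_{K+1}=0$, its cost is
\[
\kappa\sum_{i=1}^K\frac{h_i-h_{i-1}}{H_i}=\kappa\sum_{i=1}^Kh_i\Big(\frac1{H_i}-\frac1{H_{i+1}}\Big)\le\frac\kappa{\sqrt K}\sum_{i=1}^K\frac{H_i}{H_i}=\sqrt K\kappa.
\]
\end{IEEEproof}

\section{Approach II: Counting the Decoders}\label{sec:II}

Joint coding gains on $W_N^-$ because the channel was built to fit the source. We now show that such a fit is exceptional.

Following \cite{CP08}, describe the correlation by a bipartite graph and let the source pair be a uniformly chosen edge. That paper asks which sizes and degrees can be supported by \emph{some} graph. We ask about \emph{most} graphs.

Fix numbers $0<I_{12}<\min\{H_1,H_2\}$, and define $D_i$, $H_{12}=H_1+H_2-I_{12}$, and $a^{(j)}$ as before. Let $G_n$ have vertex classes of sizes $\lceil2^{nH_1}\rceil$ and $\lceil2^{nH_2}\rceil$, each possible edge being present independently with probability $2^{-nI_{12}}$. The graph is known to all terminals. The transmitter observes a uniform edge $(S_1,S_2)$ and uses the channel $n$ times, and receiver $i$ must output $S_i$. Let $\epsilon(G_n)$ be the least error probability of any code.

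\begin{theorem}\label{thm:graph}
Let $W$ be any broadcast channel. The following hold with probability one.
\begin{enumerate}
\item If one of the triples $(0,H_1,H_2)$, $(H_2,D_1,0)$, $(H_1,0,D_2)$ lies in $\gamma\,\cC(W)$ for some $\gamma<1$, then $\epsilon(G_n)\to0$.
\item If none of these triples lies in $\cC(W)$, then $\liminf_n\epsilon(G_n)>0$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:graph}.
\end{IEEEproof}

So, for almost every graph, it is optimal either to ignore the correlation or to send one of the sources to both receivers.

The converse does not use any outer bound on $\cC(W)$. If one receiver can nearly identify the whole edge, then the code is in effect a code with degraded message sets. Otherwise both decoders can be replaced by decoders whose descriptions are much shorter than that of $G_n$. Such decoders cannot be tailored to the graph, so they must also work for a great many pairs that are not edges. The short descriptions come from soft covering, much as in the converse for identification by Han and Verd\'u \cite{HV93}.

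Remark: The theorem concerns a single long source symbol. The $m$-fold power of a fixed graph is far from a typical graph, and our counting argument does not apply to it.

\section{Conclusion}\label{sec:conclusion}

For broadcasting two correlated memoryless sources, the worst-case loss of separation and the worst-case slack of capacity comparison are both equal to $c(p)$, whose supremum is $(6+2\sqrt2)/7$. Single-letter expressions determine $\kappa^*$ within $4/3$. For typical correlation graphs there is no loss at all.

Two questions are left open. We do not know whether the order $\sqrt K$ in Theorem \ref{thm:K} is attained. Nor do we know whether, on a fixed channel, separation is asymptotically optimal for a memoryless source drawn at random on large alphabets, when the source blocklength is unrestricted.

\appendices

\section{Proof of Lemma \ref{lem:channels}}\label{app:channels}

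The region $\cC(p)$ is convex and closed under decreasing coordinates. Since $H_1,H_2>0$, it contains a triple with three positive coordinates. Hence
\begin{align}
N\,\cC(p)+[0,s]^3\subseteq(N+O(s))\,\cC(p).\label{eq:absorb}
\end{align}

\emph{The channel $W_N^+$.} Let $\cV$ be the set of componentwise ceilings of the points of $N\,\cC(p)$, so that $|\cV|=O(N^3)$. The input is $X=(V,X_0,X_1,X_2)$, where $V=(V_0,V_1,V_2)\in\cV$ and $X_j\in\{0,1\}^{V_j}$. The outputs are $Y_i=(V,X_0,X_i)$. Fixing $V$ gives three noiseless links, so $\cC(W_N^+)\supseteq N\,\cC(p)$. By convexity, $\mathbb EV\in N\,\cC(p)+[0,1]^3$ for every input distribution.

Consider an $(m,n)$ code with symbol error probability at most $\epsilon$. Put $Q=(V^n,X_0^n)$ and $\bar v=\frac1n\sum_t\mathbb EV(t)$. Then
\begin{align*}
I(S_1^m,S_2^m;Q)&\le n(\bar v_0+\log|\cV|),\\
H(S_i^m|Q)&\le H(Y_i^n|Q)+H(S_i^m|Y_i^n)\le n\bar v_i+m\epsilon',
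\end{align*}
where $\epsilon'\to0$ as $\epsilon\to0$ by Fano's inequality. By (\ref{eq:GWmulti}) and (\ref{eq:absorb}), admissibility at $\kappa$ implies that $\cR(p)$ meets $\kappa(N+O(\log N))\,\cC(p)$. Therefore $\kappa^*(p,W_N^+)\ge c(p)/(N+O(\log N))$.

\emph{The channel $W_N^-$.} The inputs are the pairs $(s_1^N,s_2^N)$ of positive probability whose joint type is within $N^{-1/3}$ of $p$ in every entry. Receiver $i$ observes $s_i^N$.

Cut the source into blocks of length $N$. Send each block uncoded if it is a valid input, and send a fixed input otherwise. The fraction of invalid blocks tends to zero as $N\to\infty$, so their positions and contents can be described with $o(N)$ bits per block. The capacity to receiver $i$ is $N(H_i-o(1))$, so these descriptions take $o(1)$ further channel uses per block. Thus $\kappa^*(p,W_N^-)\le(1+o(1))/N$.

It remains to bound $\cC(W_N^-)=\bigcup_P\cC(P)$. Let $(Y_1^N,Y_2^N)\sim P$, let $U$ be arbitrary, and put $U_t=(U,Y_1^{t-1},Y_{2,t+1}^N)$. For $\{i,j\}=\{1,2\}$,
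\begin{align*}
I(U;Y_i^N)&\le\textstyle\sum_tI(U_t;Y_i(t)),\\
I(U;Y_i^N)+H(Y_i^N|U)&\le\textstyle\sum_t\big[I(U_t;Y_i(t))+H(Y_i(t)|U_t)\big],\\
I(U;Y_i^N)+H(Y_j^N|U)&\le\textstyle\sum_t\big[I(U_t;Y_i(t))+H(Y_j(t)|U_t)\big],\\
I(U;Y_i^N)+H(Y_1^N,Y_2^N|U)&\le\textstyle\sum_t\big[I(U_t;Y_i(t))+H(Y_1(t),Y_2(t)|U_t)\big].
\end{align*}
The first two follow from the chain rule. The third follows from the Csisz\'ar sum identity. For the fourth, write the left side as $H(Y_i^N)+H(Y_j^N|Y_i^N,U)$ and expand both terms.

Adjoining a uniform time index to $U_t$ gives $\cC(P)\subseteq N\,\cC(\bar P)$, where $\bar P$ is the average single-letter marginal of $P$. Every entry of $\bar P$ is within $N^{-1/3}$ of that of $p$. By the cardinality bound on $U$ and compactness, $\cC(\bar P)\subseteq\cC(p)+[0,o(1)]^3$ uniformly in $P$. Now (\ref{eq:absorb}) completes the proof.

\section{Proof of Lemma \ref{lem:expander}}\label{app:expander}

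Include each of the $q^2$ possible edges independently with probability $2^{-\ell}$. With probability tending to one, all degrees are within a factor of two of $2^{\sqrt2\ell}$, which gives the stated number of edges.

For non-empty vertex sets $A$ and $B$ on opposite sides, put
\[
k(A,B)=8(\log q)\max\{|A|,\,|B|,\,|A||B|2^{-\ell}\}.
\]
A binomial variable with mean at most $k/6$ reaches $k$ with probability at most $2^{-k}$. There are at most $q^{|A|+|B|}\le2^{k(A,B)/4}$ pairs of sets of given sizes. So, except with probability at most $q^2q^{-6}$, every pair spans at most $k(A,B)$ edges. Fix a graph with both properties.

Let $(S_1,S_2)$ be a random edge with marginals $P_1$ and $P_2$, and put
\[
T_i=\big\lfloor\min\{-\log P_i(S_i),\,\log q\}\big\rfloor.
\]
Then $\mathbb ET_i\le H(S_i)$ and $H(T_1,T_2)=O(\log\ell)$. At most $2^{t+1}$ vertices have $T_i=t$. Hence $H(S_1,S_2)\le\mathbb E\psi(T_1,T_2)+O(\log\ell)$, where
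\[
\psi(t_1,t_2)=\min\big\{\max\{t_1,\,t_2,\,t_1+t_2-\ell\},\;\min\{t_1,t_2\}+\sqrt2\ell\big\}.
\]
It remains to show that $\psi(t_1,t_2)\le(t_1+t_2)/\sqrt2+(\sqrt2-1)\ell$. Assume $t_1\ge t_2$. If the inner maximum is $t_1+t_2-\ell$, the claim follows from $t_1+t_2\le2(1+\sqrt2)\ell$. Otherwise
\[
\psi=\min\{t_1,\,t_2+\sqrt2\ell\}\le\frac{t_1}{\sqrt2}+\Big(1-\frac1{\sqrt2}\Big)(t_2+\sqrt2\ell)\le\frac{t_1+t_2}{\sqrt2}+(\sqrt2-1)\ell.
\]

\section{Proof of Theorem \ref{thm:graph}}\label{app:graph}

By the Chernoff bound and the Borel--Cantelli lemma, the following holds almost surely for all large $n$. Every left vertex has degree within a factor of two of $2^{nD_2}$, and every right vertex has degree within a factor of two of $2^{nD_1}$. In particular, $|G_n|\ge\frac122^{nH_{12}}$.

For the first assertion, send both endpoints privately, or send one endpoint as the common message and the index of the other among its neighbors as a private message. Adding uniform random shifts to the messages makes the error probability equal to the average error probability of the channel code. We then fix the best shifts.

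For the second assertion, fix $\delta\in(0,\min\{D_1,D_2,1\})$, to be chosen small. Write $W_i^n(\cdot|x)$ for the law of $Y_i^n$ given the input $x\in\cX^n$.

\emph{Step 1: Decoders with short descriptions.} A \emph{short decoder} $g_1$ is specified by a list of $M_1=\lceil2^{n(D_2-\delta/2)}\rceil$ channel inputs for each left vertex $a$. On observing $y$, it outputs the first $a$ that maximizes
\[
\hat P_a(y)=\frac1{M_1}\sum_{x\text{ in the list of }a}W_1^n(y|x).
\]
Short decoders $g_2$ are defined symmetrically. The logarithm of the number of pairs $(g_1,g_2)$ is $O(n2^{n(H_{12}-\delta/2)})$.

Let $\cG(g_1,g_2)$ be the set of vertex pairs $(a,b)$ for which some $x\in\cX^n$ satisfies
\begin{align}
W_1^n(g_1^{-1}(a)|x)\ge\delta/2,\qquad W_2^n(g_2^{-1}(b)|x)\ge\delta/2.\label{eq:good}
\end{align}
This set does not depend on $G_n$. If it has at most $2^{n(H_1+H_2-\delta)}$ elements, then the number of edges of $G_n$ in it is binomial with mean at most $2^{n(H_{12}-\delta)}$. For large $n$, this number reaches $k=2^{nH_{12}}/6$ with probability at most $2^{-k}$. A union bound over $(g_1,g_2)$ shows that, almost surely for all large $n$,
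\begin{align}
|\cG(g_1,g_2)\cap G_n|\ge|G_n|/3\quad\Longrightarrow\quad|\cG(g_1,g_2)|\ge2^{n(H_1+H_2-\delta)}.\label{eq:count}
\end{align}

Fix a sequence of graphs with these properties. Suppose that, along a subsequence, there are codes with error probability $\epsilon_n\to0$. We may take them to be deterministic. Let $x(e)$ be the codeword of edge $e$, and let $P_a$ be the average of $W_1^n(\cdot|x(e))$ over the edges at $a$. For an edge $e$ at $a$, put
\[
L_e(y)=W_1^n(y|x(e))/P_a(y).
\]
Call $e$ \emph{1-heavy} if $L_e(Y_1^n)>2^{n(D_2-\delta)}$ with probability at least $1-\delta$ when $x(e)$ is sent. Define \emph{2-heavy} edges symmetrically.

\emph{Step 2: Many heavy edges.} Suppose that at least a quarter of the edges are 1-heavy, and let $E=(S_1,S_2)$ be uniform on those edges. The error probability is then at most $4\epsilon_n$. Also $H(E)\ge nH_{12}-O(1)$ and $H(S_2)=nH_2+O(1)$.

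The sum of $L_e(y)$ over the edges at $a$ is the degree of $a$. So at most $2^{n\delta+1}$ of these edges have $L_e(y)>2^{n(D_2-\delta)}$. After decoding $S_1$, receiver 1 can therefore form a list of this size that contains $E$ with probability at least $1-\delta-4\epsilon_n$. By Fano's inequality, for large $n$,
\[
I(X^n;Y_1^n)\ge n(H_{12}-O(\delta)),\qquad I(X^n;Y_1^n|S_2)\ge n(D_1-O(\delta)),\qquad I(S_2;Y_2^n)\ge n(H_2-\delta).
\]
Here and below, the implied constants depend only on $H_1$ and $H_2$. Marton's bound for blocks, with $U_0=U_2=S_2$ and $U_1=X^n$, shows that $(H_2,D_1,0)$ is within $O(\delta)$ of $\cC(W)$. If a quarter of the edges are 2-heavy, the same holds for $(H_1,0,D_2)$.

\emph{Step 3: Few heavy edges.} In the remaining case, at least half of the edges are neither 1-heavy nor 2-heavy. For each $a$, draw $M_1$ edges at $a$ independently and uniformly, and use their codewords as the list of $a$. This defines a random short decoder $g_1$.

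Let $E=(S_1,S_2)$ be uniform on $G_n$, independent of the lists, and let $Y=Y_1^n$. Let $F$ be the event $L_E(Y)\le2^{n(D_2-\delta)}$. We claim that
\begin{align}
\Pr(F,\ g_1(Y)\ne S_1)\to0.\label{eq:claim}
\end{align}
Put $\eta=\max\{\epsilon_n^{1/3},1/n\}$, $\phi(a,y)=\Pr(F|S_1=a,Y=y)$, and $\pi(a,y)=\Pr(S_1=a|Y=y)$. Then
\[
\Pr(F,\ \phi(S_1,Y)<\eta)\le\eta.
\]
Since $\mathbb E[1-\pi(S_1,Y)]\le2\epsilon_n$, we also have
\[
\Pr(1-\pi(S_1,Y)>\eta^2)\le2\eta.
\]
Now fix $(a,y)$ with $\phi(a,y)\ge\eta$ and $1-\pi(a,y)\le\eta^2$.

The ratio $\hat P_a(y)/P_a(y)$ is at least the average of $M_1$ independent copies of $L_e(y)\mathbf 1\{L_e(y)\le2^{n(D_2-\delta)}\}$, where $e$ is a uniform edge at $a$. This average has mean $\phi(a,y)$ and variance at most $\phi(a,y)2^{-n\delta/2}$. By Chebyshev's inequality,
\[
\Pr\big(\hat P_a(y)<\eta P_a(y)/2\big)\le4\cdot2^{-n\delta/2}/\eta.
\]
The left degrees differ by at most a factor of four. Hence, for large $n$,
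\[
\mathbb E\sum_{a'\ne a}\hat P_{a'}(y)=\sum_{a'\ne a}P_{a'}(y)\le4\,\frac{1-\pi(a,y)}{\pi(a,y)}\,P_a(y)\le8\eta^2P_a(y).
\]
By Markov's inequality, $\sum_{a'\ne a}\hat P_{a'}(y)\ge\eta P_a(y)/2$ with probability at most $16\eta$. Outside these two events $g_1(y)=a$. This proves (\ref{eq:claim}).

An edge that is not 1-heavy has $\Pr(F|E=e)>\delta$. By (\ref{eq:claim}) and Markov's inequality, there is a short decoder $g_1$ such that all but $o(|G_n|)$ of these edges satisfy the first condition in (\ref{eq:good}) with $x=x(e)$. The same argument gives $g_2$. Thus $\cG=\cG(g_1,g_2)$ contains at least a third of the edges, and (\ref{eq:count}) gives $|\cG|\ge2^{n(H_1+H_2-\delta)}$.

\emph{Step 4: A code for independent messages.} Let $(U_1,U_2)$ be uniform on $\cG$, and let $X^n$ be an input that witnesses (\ref{eq:good}) for this pair. Then
\[
H(U_i)\ge n(H_i-\delta)-O(1),\qquad I(U_1;U_2)\le n\delta+O(1).
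\]
By the blowing-up lemma \cite{Marton86}, under a product measure the Hamming $n^{2/3}$-neighborhood of any set of probability at least $\delta/2$ has probability $1-o(1)$, uniformly. So $U_i$ belongs with probability $1-o(1)$ to the list
\[
\{g_i(y):d_H(y,Y_i^n)\le n^{2/3}\},
\]
which has size $2^{o(n)}$. Therefore $H(U_i|Y_i^n)=o(n)$. Marton's bound for blocks, with $U_0$ constant, shows that $(0,H_1,H_2)$ is within $O(\delta)$ of $\cC(W)$.

In every case one of the three triples is within $O(\delta)$ of $\cC(W)$. This region is closed and contains none of them, so a sufficiently small $\delta$ gives a contradiction.

\end{document}
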